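\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
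\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Bott--Borel--Weil in arbitrary rank]{A Bott--Borel--Weil theorem in arbitrary rank for diagonal ind--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a diagonal ind--group, such as $SL(2^\infty)$, and let $P$ be a parabolic subgroup with a Levi decomposition compatible with the exhaustion of $G$. We determine exactly when the Bott--Borel--Weil theorem holds for all irreducible homogeneous bundles on $G/P$, of finite or infinite rank. The condition is a multiplicity one property of the simple roots of $P$; it is automatic if $P$ is a Borel subgroup or if $G$ is root reductive. When it holds, a Weyl group $W_P$ decides which bundles have cohomology. The cohomology then lies in one degree and is dual to a simple $G$--module. When the condition fails, $H^1$ can be a trivial module of any finite dimension. Without a Levi decomposition the vanishing statement can fail completely: on $\PP^\infty$, viewed as a homogeneous space of $SL(2^\infty)$, the higher cohomology groups of an irreducible homogeneous bundle can have arbitrarily prescribed finite dimensions.
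\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Bott \cite{B} says three things about the bundle $\cO(E^*)$ attached to a simple module $E$ over a parabolic subgroup $P$ of a reductive group $G$. At most one of its cohomology groups is nonzero, this group is dual to a simple $G$--module, and the Weyl group tells whether and in which degree it occurs. The extension to direct limit groups was begun by Natarajan, Rodr\'{\i}guez--Carrington and Wolf \cite{NRW}. Dimitrov, Penkov and Wolf \cite{DPW} developed the algebraic theory, and for root reductive ind--groups they proved a Bott--Borel--Weil theorem for bundles of possibly infinite rank. Dimitrov and Penkov \cite{DP} then treated all diagonal ind--groups, but only line bundles on $G/B$ and, as a consequence, irreducible bundles of finite rank on $G/P$. Reducible bundles of finite rank were studied by Hristova and Penkov \cite{HP}, and the geometry of the spaces $G/P$ by Fresse and Penkov \cite{FP}.

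This leaves out the simple $P$--modules of infinite dimension when $G$ is not root reductive. If $E$ is a union of simple modules over the finite--dimensional groups $P_n$, the first two of Bott's statements pass to the limit at once. A general simple module is not such a union. Its $P_n$--constituents may contribute to different degrees, and they need not be described by an inverse system of weights.

We solve the problem for every diagonal ind--group $G$ and every parabolic subgroup $P$ that is \emph{Levi--split}, meaning that the unipotent radicals of the groups $P_n$ are nested. We define the simple roots of $P$, and call a simple root \emph{finitary} if it satisfies a multiplicity one condition. Our main result, Theorem \ref{main}, is a dichotomy. If all simple roots are finitary, then all three of Bott's statements hold for every simple $P$--module, with a Weyl group $W_P$ that depends on $P$. If some simple root is not finitary, there is a simple $P$--module whose $H^1$ is not dual to a simple module. Borel subgroups always fall under the first case, which gives back the theorem of \cite{DP} (Corollary \ref{borel}; see Remark \ref{typeB} on type $B$). Every diagonal ind--group that is not root reductive also has parabolic subgroups of the second kind. We do not classify the parabolic subgroups that are not Levi--split. However, Theorem \ref{betti} shows that no general vanishing theorem holds for them, even when $G/P=\PP^\infty$.

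Two ideas in the proof are borrowed. From \cite{DP} we take the idea of factoring an embedding into a diagonal map $R\to R\times R$ and a map which is a root embedding on a factor. We apply it to a subgroup $R$ of fixed rank. From Tsanov \cite{T} we take the use of Kostant's cocycles to study restriction maps. The nonvanishing theorems of Dimitrov--Roth \cite{DR} and Tsanov \cite{T}, on which \cite{DP} rests, concern line bundles, so we prove the versions for vector bundles that we need. The main new step is Proposition \ref{key}. By following the smallest eigenvalue of one semisimple element, we show that from some level on \emph{every} nonzero map between the relevant $P_n$--modules is nonzero on cohomology. Simplicity then passes from $E$ to its cohomology.

\section{Diagonal ind--groups and parabolic subgroups: definitions and notation}

The ground field $\K$ is algebraically closed of characteristic $0$. We fix a \emph{diagonal ind--group} $G=\varinjlim G_n$. Thus the $G_n$ are connected algebraic groups with simple classical Lie algebras $\fg_n$ of growing rank, and the natural module $V_{n+1}$ of $\fg_{n+1}$ restricts to a sum of copies of $V_n$, $V_n^*$ and $\K$. After passing to a subsequence, we assume that all $\fg_n$ have the same type $A$, $B$, $C$ or $D$, and rank at least $5$. We pass to simply connected covers without comment.

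Put $\V_n=V_n\oplus V_n^*$ in type $A$, and $\V_n=V_n$ otherwise. This space has an invariant nondegenerate form, symmetric except in type $C$. The form identifies $\fg_n$ with a subspace of $\Lambda^2\V_n$, or of $S^2\V_n$ in type $C$. The weights of $\V_n$ are the $\pm\vep_i$, together with $0$ in type $B$, and have multiplicity one. For $m\ge n$ the $\fg_n$--module $\V_m$ is a sum of copies of $\V_n$ and $\K$. The group $G$ is \emph{root reductive} if, for large $n$, there is only one copy of $\V_n$.

A \emph{parabolic subgroup} is a limit $P=\varinjlim P_n$ of parabolic subgroups $P_n=G_n\cap P_{n+1}$ of $G_n$. Let $U_n$ be the unipotent radical of $P_n$. We call $P$ \emph{Levi--split} if $U_n\subset U_{n+1}$ for all $n$. \emph{Until section \ref{sec5} we assume that $P$ is Levi--split.} Any Levi subgroup $L_n$ of $P_n$ lies in a Levi subgroup $L_{n+1}$ of $P_{n+1}$, so $P=(\varinjlim L_n)\ltimes(\varinjlim U_n)$.

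We choose nested maximal tori $H_n\subset L_n$ and Borel subgroups $H_n\subset B_n\subset P_n$; the $B_n$ need not be nested. Let $\Pi_n\supset\Pi(L_n)$ be the simple roots of $G_n$ and $L_n$, and $W_n\supset W(L_n)$ the Weyl groups. Conjugation in $P_n$ identifies these objects canonically for different choices. We write $\omega_\gamma$ for the fundamental weights, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. We call $\lambda$ \emph{$w$--dominant} if $w\cdot\lambda$ is dominant. The simple module with highest weight $\lambda$ is denoted by $V(\lambda)$ for a reductive group and by $F(\lambda)$ for a parabolic subgroup.

A \emph{$P$--module} is an increasing union of finite--dimensional rational $P_n$--modules, and similarly for $G$. If $E$ is a simple $P$--module, we fix $0\ne e\in E$ and let $E_n$ be the $P_n$--submodule generated by $e$. Any nonzero vector of $E$ generates $E_m$ over $P_m$ for all large $m$. In particular, the choice of $e$ affects only finitely many $E_n$.

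\begin{lemma}\label{ss}
Each $U_n$ acts trivially on a simple $P$--module $E$. Hence $E_n$ is a semisimple $P_n$--module.
\end{lemma}

\begin{proof}
The union of the spaces $\fu_nE_n$ is a submodule. If it is nonzero, it contains $e$. Then $\fu_nE_n=E_n$ for some $n$, although $\fu_n$ acts nilpotently on $E_n$.
\end{proof}

\section{Simple roots and blocks}

For $\alpha\in\Pi_n\setminus\Pi(L_n)$ let $M_\alpha\subset\fu_n$ be the simple $L_n$--module with lowest weight $\alpha$. These modules generate $\fu_n$, and their sum maps isomorphically onto $\fu_n/[\fu_n,\fu_n]$. The inclusion $\fu_n\subset\fu_{n+1}$ therefore induces $L_n$--maps
\begin{equation}\label{ab}
M_\alpha\to M_{\alpha'},\qquad \alpha\in\Pi_n\setminus\Pi(L_n),\quad \alpha'\in\Pi_{n+1}\setminus\Pi(L_{n+1}).
\end{equation}
Below, sequences are defined for large $n$, and are identified if they agree for large $n$.

A \emph{simple root of $P$} is a sequence $\alpha=(\alpha_n)$ for which the maps $M_{\alpha_n}\to M_{\alpha_{n+1}}$ are nonzero. A sequence $X=(X_n)$ of simple $L_n$--modules is \emph{thin} if
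$$\dim\Hom_{L_n}(X_n,X_m)=1\quad\text{for all } m\ge n\gg0.$$
A simple root $\alpha$ is \emph{finitary} if $M_\alpha:=(M_{\alpha_n})$ is thin. These notions involve only the groups $P_n/U_n$, so they do not depend on our choices.

For thin sequences we write $X\preceq X'$ if, for infinitely many $n$, the module $X_n$ occurs in some $X'_m$ with $m\ge n$. This then holds for all large $n$ and all $m\gg n$.

\begin{lemma}\label{order}
The relation $\preceq$ is a partial order. In particular, distinct thin sequences agree for only finitely many $n$.
\end{lemma}

\begin{proof}
Transitivity is clear. Let $X\preceq X'\preceq X$. For $n$ large, any $m\gg n$, and $p\gg m$, both $X_m$ and $X'_m$ contain $X_n$ and occur in $X_p$. Since $X_n$ occurs once in $X_p$, we get $X_m\cong X_m'$.
\end{proof}

A \emph{block} of level $n$ is a simple $L_n$--submodule of $\V_n$. For a sum $A$ of weight lines of $\V_n$, let $A^*$ be the sum of the lines with the opposite weights. Each $M_\alpha$ is the product, in $\Lambda^2\V_n$ or $S^2\V_n$, of two blocks $A$ and $A'$, which we call the \emph{blocks of $\alpha$}. Thus $M_\alpha\cong A\otimes A'$ if $A\ne A'$, and $M_\alpha$ is $\Lambda^2A$ or $S^2A$ if $A=A'$. The action of $M_\alpha$ carries $A^*$ onto $A'$ and $A'^*$ onto $A$. We record this by arrows $A^*\to A'$ and $A'^*\to A$ labelled $\alpha$.

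The resulting graph consists of two strings in type $A$ and of one string otherwise, with one exception. In type $D$ the middle of the string may be a diamond, whose two side vertices are dual one--dimensional blocks. The $P_n$--submodule $\la A\ra$ generated by a block $A$ is the sum of the blocks that can be reached from $A$.

\begin{lemma}\label{blocks}
Let $\alpha$ be a simple root of $P$. The blocks $A_n,A_n'$ of $\alpha_n$ can be labelled so that $A_n$ occurs in $A_{n+1}$ and $A'_n$ occurs in $A'_{n+1}$. If $\alpha$ is finitary, then $A=(A_n)$ and $A'=(A_n')$ are thin.
\end{lemma}

\begin{proof}
As $L_n$--modules, $A_{n+1}$ and $A'_{n+1}$ are sums of blocks of level $n$ and trivial modules. The root $\alpha_n$ is an $\fh_n$--weight of $A_{n+1}\otimes A'_{n+1}$, and it is a sum of two elements of $\{0,\pm\vep_i\}$ in only one way. This gives the first claim. Two copies of $A_n$ in $A_m$, together with a copy of $A_n'$ in $A_m'$, give at least two copies of $M_{\alpha_n}$ in $M_{\alpha_m}$. This gives the second.
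\end{proof}

\begin{example}\label{ex}
(i) A Borel subgroup $B=\varinjlim B_n$ is Levi--split. Its simple roots are finitary, because $\dim M_{\alpha_n}=1$.

\noindent (ii) If $G$ is root reductive, every simple root is finitary. Indeed, for large $n$ the $\fh_n$--weight $\alpha_n$ has multiplicity one in $\fg_m$, unless $\alpha_n$ is a short root of type $B$. If the latter happens infinitely often, then by Lemma \ref{blocks} one block of $\alpha_n$ is always trivial. In that case $M_{\alpha_n}$ is isomorphic to a nontrivial block, which occurs once in $\V_m$.

\noindent (iii) Let $G_n=SL(V_n)$ with $V_{n+1}=V_n\oplus\K\oplus V_n$. Take a flag in $V_1$ whose first two quotients are a line $\ell$ and a space $C_1$. Give $V_{n+1}$ the flag with the following quotients: $\ell$, then $C_{n+1}=C_n\oplus\K$, then the remaining quotients of the first copy of $V_n$, then all quotients of the second copy. The stabilizers form a Levi--split parabolic subgroup. The sequences $C$ and $C^*$ are the only sequences of nested blocks of unbounded dimension, and it follows that all simple roots are finitary.

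\noindent (iv) Suppose that $G$ is not root reductive. Let $h\in\fh_1$ be the coroot of $\vep_1-\vep_2$, and let $\fp_n$ be the sum of the eigenspaces $\fg_n(i)$, $i\ge0$, of $\operatorname{ad}h$. Then $P$ is Levi--split. Since $\fg_n(1)\subset\fg_{n+1}(1)$, there is a simple root with $M_{\alpha_n}\subset\fg_n(1)$. One of its blocks, say $A_n$, is the kernel of $h$ in $V_n$ or $V_n^*$. The number of summands of $A_m$ isomorphic to $A_n$ or $A_n^*$ is the multiplicity of $\V_n$ in $\V_m$. If $A$ were thin, this number would be one for large $n$, because $A^*\preceq A$ implies $A\preceq A^*$ and hence $A=A^*$. So $\alpha$ is not finitary. \hfill$\square$
\end{example}

\section{The Weyl group $W_P$}\label{sec3}

Fix a finite set $I$ of finitary simple roots and an integer $k\ge3$. Let $\cA$ be the set of the sequences $A,A'$ attached to the elements of $I$. A member of $\cA\cup\cA^*$ is \emph{small} if its dimension is bounded, and \emph{large} otherwise. We take $n$ so large that the following hold:
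\begin{itemize}
\item distinct members of $I$, and of $\cA\cup\cA^*$, have distinct terms from level $n$ on;
\item the multiplicities in the definition of thinness equal one;
\item the small blocks have reached their final dimension, and the large ones have dimension greater than $4k$.
\end{itemize}
For $A\in\cA$ put $A_n^\flat=A_n$ if $A$ is small. If $A$ is large, let $A^\flat_n$ be the sum of the $k$ lowest weight lines of $A_n$. Set
$$Z_n=\sum_{A\in\cA}(A_n+A_n^*),\qquad Y_n=\sum_{A\in\cA}\bigl(A^\flat_n+(A_n^\flat)^*\bigr).$$
Let $\fs_n$ be the Levi subalgebra with simple roots $\Pi(L_n)\cup I_n$, where $I_n=\{\alpha_n\mid\alpha\in I\}$. Then $Z_n$ is a nondegenerate $\fs_n$--submodule of $\V_n$.

\begin{proposition}\label{sigma}
The groups $L_n,H_n,B_n$ can be chosen so that for $m\ge n\gg0$ there are isometric embeddings $\sigma:Z_n\to Z_m$, compatible with composition, with the following properties.

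\noindent{\rm (i)} $\sigma:Z_n\to\V_m$ is a map of $\fs_n$--modules, and $\sigma(A_n)\subset A_m$ for $A\in\cA\cup\cA^*$.

\noindent{\rm (ii)} $\sigma$ takes the weight lines of $Y_n$ to weight lines. For $A\in\cA$ it maps $A_n^\flat$ onto $A_m^\flat$, preserving the order of the weights.
\end{proposition}

\begin{proof}
We pass from $n$ to $m=n+1$, starting with any $L_m\supset L_n$. The simple $\fs_n$--summands $T$ of $Z_n$ correspond to the connected components of the graph of arrows labelled by $I$. The lowest block $C_n$ of $T$ is nontrivial. Hence the embedding $C_n\to C_m$ extends to a $\fg_n$--map from the simple summand of $\V_n$ containing $C_n$ to the simple summand of $\V_m$ containing $C_m$. Define $\sigma$ on $T$ as the restriction of this map.

We claim that, for each block $C_n$ of $T$, the space $\sigma(C_n)$ lies in $\la C_m\ra$ and has a nonzero component in $C_m$. This is true for the lowest block. Assume it for $C_n$, and let $C_n\to C'_n$ be an arrow labelled by $\alpha\in I$. Then
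$$\sigma(C_n')=M_{\alpha_n}\sigma(C_n)\subset\fu_m\la C_m\ra .$$
The last space is $\la C'_m\ra$, unless $C_m$ is the bottom of a diamond. In that case there is one more block $C'^*_m\cong C'^*_n\not\cong C_n'$, in which $\sigma(C_n')$ has no component. Next, by multiplicity one, the map $M_{\alpha_n}\to M_{\alpha_m}$ of \eqref{ab} is a nonzero multiple of the product of the embeddings $C_n'\to C_m'$ and $C_n^*\to C_m^*$. The copies of $C_n$ in $C_m$ and of $C_n^*$ in $C_m^*$ are full isotypic components, so they pair nondegenerately. Hence $\sigma(C_n')$ has a nonzero component in $C_m'$, and the claim follows.

Let $z$ be a rational element of the center of $\fl_m$ which is positive on $\fu_m$ and whose eigenspaces in $\V_m$ are the blocks. In type $A$ we take $z$ in $\mathfrak{gl}(V_m)$. Let $z_C$ be its eigenvalue on $C_m$, and filter $\V_m$ by the sums $\V_m^{\ge t}$ of eigenspaces. By the claim, $\sigma(C_n)\subset\V_m^{\ge z_C}$, and $\sigma(C_n)$ pairs nondegenerately with $\sigma(C_n^*)$. By Schur's lemma we can rescale $\sigma$ on each $T$ to make it an isometry.

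Let $\pi$ be the orthogonal projection onto $\sigma(Z_n)$, and $\pi_C$ its component in $\sigma(C_n)$. The map $\pi_C$ has image in $\V_m^{\ge z_C}$. It kills $\V_m^{>z_C}$, since that space is orthogonal to $\sigma(C_n^*)$. Therefore
$$z'=\sum_{C\in\cA\cup\cA^*} z_C\pi_C+(1-\pi)z(1-\pi)$$
preserves the filtration and acts on its quotients as $z$ does. It is skew for the form, and in type $A$ it preserves $V_m$ and $V_m^*$. So $z'\in z+\fu_m$, and $z'$ is $U_m$--conjugate to $z$. It also commutes with $L_n$. Replacing $L_m$ by the centralizer of $z'$, we obtain (i).

The images of the weight lines of $Y_n$ are now part of a standard basis of $\V_m$ adapted to the blocks. Their common stabilizer in $L_m$ thus has full rank, and it contains $H_n$. Choose $H_m\supset H_n$ in it, and then order the weights within the blocks so that (ii) holds.

For general $m$ we compose these maps. On each $T$ the composite is again the restriction of a $\fg_n$--map, so (i) is preserved.
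\end{proof}

Let $J_n\subset\Pi_n$ consist of $I_n$ and of those simple roots of $L_n$ that are differences of two weights of one space $A_n^\flat$. Let $\fr_n$ be the semisimple subalgebra with simple roots $J_n$. For $m\ge n$ and $y\in[\fs_n,\fs_n]$ write
\begin{equation}\label{split}
y=\theta(y)+\eta(y)\quad\text{in }\fg_m,
\end{equation}
where $\theta(y)$ is zero on $\sigma(Z_n)^\perp$ and $\eta(y)$ is zero on $\sigma(Z_n)$. Then $\theta$ and $\eta$ are $L_n$--equivariant Lie homomorphisms with commuting images. The projection onto $\sigma(Z_n)$ preserves the blocks, so both maps send elements of $\fl_n$ into $\fl_m$ and elements of $\fu_n$ into $\fu_m$. Moreover, $\theta$ embeds $M_{\alpha_n}$ into $M_{\alpha_m}$ for $\alpha\in I$.

A root vector for $\pm J_n$ is a product of two weight vectors of $Y_n$, and $\theta$ applies $\sigma$ to both factors. Hence $\theta$ restricts to an isomorphism $\fr_n\cong\fr_m$ which identifies $J_n$ with $J_m$. This identification is independent of the choices. On $I$ it is given, on a large block it is determined by position, and on a small block it is induced by $P_n/U_n\to P_m/U_m$. We obtain a finite Dynkin diagram $J=J(I,k)$ whose nodes are sequences $\gamma=(\gamma_n)$. Its Weyl group $W_J$ consists of sequences $w=(w_n)$ with $w_n\in W_n$.

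If all simple roots of $P$ are finitary, we define
$$W_P=\bigcup_{I,k}W_{J(I,k)}.$$
The union is directed. For $w\in W_P$ the length of $w_n$ is constant for large $n$, and we denote it by $\ell(w)$. Distinct elements of $W_P$ agree for only finitely many $n$.

\begin{remark}\label{typeB}
For $P=B$ we have $J=I$, and $W_B$ is generated by the reflections along paths of simple roots, as in \cite[\S3]{DP}. There is one difference. For groups of type $B$ that are not root reductive, the arXiv version of \cite{DP} uses only long roots. Short simple roots do occur and must be allowed. For example, let $V_{n+1}=V^+\oplus V_n\oplus V^-$, where $V^\pm$ are dual isotropic copies of $V_n$, and let the flag of $B_{n+1}$ run through the three summands in this order.
\end{remark}

\section{$G/P$ and the Bott--Borel--Weil theorem}

Let $P'=L'U'$ be a parabolic subgroup of a connected reductive group $G'$. For a finite--dimensional $P'$--module $F$ put
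$$\Gamma_j(F)=H^j(G'/P',\cO(F^*))^*,$$
where $\cO(F^*)$ is the homogeneous bundle with fibre $F^*$. Given a homomorphism $(G',P')\to(G'',P'')$ and a $P'$--map $\phi$ from $F$ to a $P''$--module $F''$, pullback defines $\Gamma_j(\phi):\Gamma_j(F)\to\Gamma_j(F'')$. For a $G'$--module $V$ we have Bott's reciprocity \cite{B},
\begin{equation}\label{recip}
\Hom_{G'}(\Gamma_j(F),V)=\Ext^j_{P'}(F,V)=H^j\bigl(\Hom_{L'}(\Lambda^\bullet\fu'\otimes F,V)\bigr).
\end{equation}
It is compatible with pullback. When $L'$ maps to $L''$ and $U'$ to $U''$, pullback is restriction of cochains.

For a Weyl group element $w$, let $\Phi_w$ be the set of positive roots that $w$ makes negative. Let $e_w$ be the wedge product of the root vectors $e_\beta$, $\beta\in\Phi_w$.

\begin{theorem}[Bott \cite{B}, Kostant {\cite[Theorem 5.14]{K}}]\label{BK}
If $\lambda$ is not $w$--dominant for any $w$, then all $\Gamma_i(F(\lambda))$ vanish. Otherwise let $\mu=w\cdot\lambda$ be dominant and $j=\ell(w)$.

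\noindent{\rm (i)} $\Gamma_j(F(\lambda))=V(\mu)$, and $\Gamma_i(F(\lambda))=0$ for $i\neq j$.

\noindent{\rm (ii)} The vector $e_w$ lies in $\Lambda^j\fu'$. It is the lowest weight vector of a simple $L'$--submodule $M(w)$, which has multiplicity one and determines $w$.

\noindent{\rm (iii)} The complex $\Hom_{L'}(\Lambda^\bullet\fu'\otimes F(\lambda),V(\mu))$ is spanned by one $j$--cochain $c_\lambda$. This cochain vanishes on the $L'$--complement of $M(w)$. It sends $e_w\otimes v_\lambda$, where $v_\lambda$ is a highest weight vector, to a nonzero vector of weight $w^{-1}\mu$.
\end{theorem}

By \eqref{recip}, a map $\phi$ into $F(\lambda)$ satisfies $\Gamma_j(\phi)\ne0$ if and only if the class $\phi^*c_\lambda$ is nonzero.

For a $P$--module $E=\varinjlim E_n$ let $\cO(E^*)=\varprojlim\cO_{G_n/P_n}(E_n^*)$. The cohomology of this sheaf on $G/P$ is the inverse limit of the cohomologies on the varieties $G_n/P_n$, see \cite[Theorem 10.3]{DPW}. In other words,
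\begin{equation}\label{ML}
H^j(G/P,\cO(E^*))=\Gamma_j(E)^*,\qquad\text{where }\ \Gamma_j(E)=\varinjlim\Gamma_j(E_n).
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a diagonal ind--group and $P$ a Levi--split parabolic subgroup.

\noindent{\rm (i)} Assume that all simple roots of $P$ are finitary. Let $E$ be any simple $P$--module, and write $E_n=\bigoplus_\lambda F(\lambda)^{\oplus a_n(\lambda)}$. Then $H^j(G/P,\cO(E^*))\ne0$ if and only if there is $w\in W_P$ of length $j$ such that, for large $n$, all $\lambda$ with $a_n(\lambda)\neq0$ are $w_n$--dominant. In that case the cohomology vanishes in all other degrees, and
$$H^j(G/P,\cO(E^*))\cong V^*,\qquad V=\varinjlim\ \bigoplus_\lambda V(w_n\cdot\lambda)^{\oplus a_n(\lambda)},$$
where the transition maps are injective for large $n$ and $V$ is a simple $G$--module.

\noindent{\rm (ii)} Assume that some simple root of $P$ is not finitary. Then for every $b\ge1$ there is a simple $P$--module $E$ such that $H^1(G/P,\cO(E^*))$ is a trivial module of dimension $b$.
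\end{theorem}

The proof needs two finite--dimensional lemmas and two propositions. For line bundles the lemmas go back to \cite{DR} and \cite{T}, respectively. We use the standard properties of induction and of $\Ext$ for algebraic groups found in \cite{J}.

\begin{lemma}\label{tensor}
Let $P_R$ be a parabolic subgroup of a semisimple group $R$, with unipotent radical $U_R$. Let $N$ be a rational $R$--module and $\psi:F(\lambda)\to N\otimes F(\kappa)$ a nonzero $P_R$--map. Then $\la\lambda-\kappa,\beta^\vee\ra\ge0$ for every root $\beta$ of $U_R$. If $\lambda$ and $\kappa$ are both $w$--dominant, then $\psi^*(1_N\otimes c_\kappa)\ne0$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple. The image of $\psi$ lies in $N^{U_R}\otimes F(\kappa)$, so $\xi=\lambda-\kappa$ is a weight of $N^{U_R}$. This gives the first claim.

For the second we restrict to the Borel subgroup $B_R$, which does not change $\Ext$ between $P_R$--modules. Let $\mu=w\cdot\kappa$. The dual of the resolution of \cite{BGG} is an injective resolution of the $B_R$--module $V(\mu)$. It shows that $\Ext^\bullet_{B_R}(X,V(\mu))$ is computed by a complex, natural in $X$, whose terms are the sums of dual weight spaces $\bigoplus_{\ell(y)=i}(X_{y\cdot\mu})^*$. The differential has components only along covering relations of the Bruhat order.

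Every weight $\nu\ne\kappa$ of $F(\kappa)$ has $|\nu+\rho|<|\kappa+\rho|$. So $c_\kappa$ is represented by a nonzero functional on the highest weight line of $F(\kappa)$. Put $X=N^*\otimes v_\lambda$. The map $\psi$ induces a nonzero $B_R$--map $X\to F(\kappa)$, whose image contains that line. Thus $c_\kappa$ pulls back to a nonzero functional on $X_\kappa$.

If this functional were a coboundary, $X$ would have a weight $s_\beta\cdot\kappa$ with $\beta\in\Phi_w$. Then $N$ would have the weight $\lambda-s_\beta\cdot\kappa$, and hence also the weight
$$s_\beta(\lambda-s_\beta\cdot\kappa)=\xi-\la\lambda+\rho,\beta^\vee\ra\beta.$$
This is impossible, because $\la\lambda+\rho,\beta^\vee\ra<0$, the root $\beta$ belongs to $U_R$, and $\xi$ is a weight of $N^{U_R}$.
\end{proof}

\begin{lemma}\label{levi}
Let $J$ be a set of simple roots of $G'$. Let $R$ be the derived group of the corresponding Levi subgroup $\hat R$, and $P_R=R\cap P'$. Let $w\in W_J$, let $F(\lambda)$ be a simple $P'$--module with $\lambda$ $w$--dominant, and let $\psi:F_R(\kappa)\to F(\lambda)$ be a nonzero map from a simple $P_R$--module. Then $\la\kappa-\lambda,\beta^\vee\ra\ge0$ for every root $\beta$ of $U_R$. If $\kappa$ is $w$--dominant, then $\psi^*c_\lambda\ne0$.
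\end{lemma}

\begin{proof}
Put $F=F(\lambda)$, $V=V(w\cdot\lambda)$ and $\hat P=\hat R\cap P'$. Let $p:F\to F^0$ and $q:V\to V^0$ be the projections onto the sums of the weight spaces with weights in $\lambda+\Z J$. Then $F^0$ and $V^0$ are the simple modules over $\hat P$ and $\hat R$ with highest weights $\lambda$ and $w\cdot\lambda$. The center of $\hat R$ separates $F^0$ from $\ker p$. Hence over $\hat P$ we have $q_*c_\lambda=p^*c^0$ for some $c^0\in\Ext^j_{\hat P}(F^0,V^0)$. Evaluation on $e_w\otimes v_\lambda$ shows that $c^0$ is the nonzero class of Theorem \ref{BK} for $\hat R$.

Let $U_J$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\hat R$. The group $Q=\hat P\ltimes U_J$ lies between $P'$ and the Borel subgroup. The functor $\Ind=\Ind_{\hat P}^Q$ is exact. Followed by restriction to $\hat P$, it is the tensor product with the $\hat R$--module $N=\K[U_J]$.

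Let $\hat p:F\to\Ind F^0$ and $\hat q:V\to\Ind V^0$ be adjoint to $p$ and $q$. The map $\hat p$ is injective, since it is nonzero on the highest weight line. The isomorphism $\Ext^j_Q(F,\Ind V^0)=\Ext_{\hat P}^j(F,V^0)$ shows that $\hat q_*c_\lambda=\hat p^*\Ind(c^0)$. Over $P_R$ we obtain
$$\hat q_*\psi^*c_\lambda=(\hat p\psi)^*(1_N\otimes c^0).$$
Both claims now follow from Lemma \ref{tensor} applied to $\hat p\psi$.
\end{proof}

In the next two propositions all simple roots of $P$ are finitary, and $F_n=F(\lambda_n)$ is a sequence of simple $P_n$--modules.

\begin{proposition}\label{stable}
Suppose that there are $P_n$--maps $\phi_n:F_n\to F_{n+1}$ with $\Gamma_j(\phi_n)\ne0$. Let $w_n\in W_n$ be the element for which $\lambda_n$ is $w_n$--dominant. Then $(w_n)\in W_P$.
\end{proposition}

\begin{proof}
Each $w_n$ has length $j$. Composed with a suitable $G_n$--map to $V(w_n\cdot\lambda_n)$, the cochain $\phi_n^*c_{\lambda_{n+1}}$ becomes $c_{\lambda_n}$. By Theorem \ref{BK}(iii) the composite
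\begin{equation}\label{Mw}
M(w_n)\to\Lambda^j\fu_{n+1}\to M(w_{n+1})
\end{equation}
is nonzero.

Grade $\fu_n$ and $\Lambda^j\fu_n$ by the root lattice modulo $\Z\Pi(L_n)$. The degree of $M(w_n)$ is a multiset $\mathbf m_n$ of elements of $\Pi_n\setminus\Pi(L_n)$; let $d_n$ be its size. The roots in $\Phi_{w_n}$ are supported on the at most $j$ nodes occurring in $w_n$, so $d_n\le2j^2$. The filtration of $\fu_n$ by total degree is the lower central series, and it is preserved by $\fu_n\subset\fu_{n+1}$. Hence $d_n\le d_{n+1}$. For large $n$ we thus have $d_n=d$, and \eqref{Mw} is induced by the associated graded Lie homomorphism. On generators this homomorphism is given by \eqref{ab}.

An element of degree $\mathbf m_n$ is a sum of wedge products of iterated brackets, each product involving $d$ generators taken from the $M_\alpha$ with $\alpha\in\mathbf m_n$. Expanding its image, we see that $\mathbf m_n$ can be matched with $\mathbf m_{n+1}$ along nonzero maps \eqref{ab}. These matchings produce $d$ simple roots of $P$, not necessarily distinct. Let $I$ be the set they form, and apply section \ref{sec3} with $k=j+3$. The support of $w_n$ lies in $\Pi(L_n)\cup I_n$ and has at most $j$ nodes. Each of its components contains an element of $\Phi_{w_n}$ and therefore meets $I_n$. So $w_n\in W_{J_n}$ for large $n$.

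For large $n$ and $\alpha,\alpha'\in I$, the map $M_{\alpha_n}\to M_{\alpha'_{n+1}}$ vanishes unless $M_\alpha\preceq M_{\alpha'}$. The multisets $\mathbf m_n$ and $\mathbf m_{n+1}$ coincide as multisets in $I$. By Lemma \ref{order}, only the maps with $\alpha'=\alpha$ can then contribute to \eqref{Mw}. By multiplicity one these maps are multiples of $\theta$. So \eqref{Mw} is a multiple of the map induced by $\Lambda^j\theta$. But $\Lambda^j\theta$ sends $e_{w_n}$ to a multiple of $e_{\theta(w_n)}$, and hence $M(w_n)$ into $M(\theta(w_n))$. It follows that $w_{n+1}=\theta(w_n)$.
\end{proof}

\begin{proposition}\label{key}
Let $w\in W_P$ have length $j$. Suppose that $\lambda_n$ is $w_n$--dominant and that $F_n$ occurs in $F_{n+1}$, for all large $n$. Then there is $n_2$ such that for $m\ge n\ge n_2$ every nonzero $P_n$--map $\phi:F_n\to F_m$ satisfies $\Gamma_j(\phi)\ne0$.
\end{proposition}

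\begin{proof}
Choose $I$ and $k$ with $w\in W_J$, and use the notation of section \ref{sec3}.

\medskip
\noindent\emph{Step 1. The ends of the Dynkin diagram.}
Let $A\in\cA$. If $A_n$ is nontrivial, then $A_n\to A_{n+1}$ extends to a $\fg_n$--map, which embeds $\la A_n\ra$ into $\la A_{n+1}\ra$. If $A_n$ is trivial, then $\dim\la A_n\ra$ exceeds the rank. So $\dim\la A_n\ra$ is eventually constant or tends to infinity. Call $\alpha\in I$ \emph{initial} if it is eventually constant for one of the blocks $A$ of $\alpha$.

In that case $\la A_n\ra\cong\la A_{n+1}\ra$ for large $n$. This $P_n$--module is uniserial, and $U_n$ acts trivially on the blocks of level $n+1$, so the blocks at the two levels match. The arrows inside $\la A_n\ra$ therefore define initial simple roots of $P$. We add them to $I$. Let $D_n$ be the sum of the spaces $\la A_n\ra$, $A\in\cA$, of bounded dimension. It is now a sum of small blocks, so $D_m=\sigma(D_n)$.

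Write $J=J'\sqcup J''$, where $J'$ consists of the initial roots and the nodes coming from their blocks. For large $n$ the two parts are orthogonal. Each component of $J_m'$ is a string $\vep_1-\vep_2,\dots,\vep_{q-1}-\vep_q$ at the start of the diagram, with $q$ independent of $m$. In type $A$ the diagram may be read from either end. The weights $\vep_1,\dots,\vep_q$ belong to the $L_m$--module
$$D_m^+=\{v\in\V_m\mid\fu_mv\subset D_m\}.$$
Write $w=w'w''$ with $w'\in W_{J'}$ and $w''\in W_{J''}$. Write $w_m\cdot\lambda_m=\mu'+\mu''+\mu^0$, collecting the fundamental weights of $J'$, of $J''$, and of the remaining nodes. Then
\begin{equation}\label{dec}
\lambda_m=\lambda'+\mu^0+w''^{-1}\cdot\mu'',\qquad\text{where }\lambda'=w'^{-1}\cdot\mu'.
\end{equation}

Consider triples $(e,h,f)$ satisfying the relations of $\mathfrak{sl}_2$, such that $e\in\fu_m$, $e\V_m\cap D_m=0$, $h\in\fh_m$, and $h$ is zero on the small blocks. Call $y\in\fh_m$ \emph{admissible} if it is a nonnegative rational combination of such elements $h$. We claim that for admissible $y$, dominant $\nu$, and $u\in W(L_m)$,
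\begin{equation}\label{pos}
\la u\nu,y\ra\ge0\qquad\text{and}\qquad\la u\lambda',y\ra\ge0.
\end{equation}
Indeed, $h$ is nonnegative on the kernel of $e$ in any finite--dimensional module. The vector of weight $u\nu$ in $V(\nu)$ is killed by $\fu_m$, which gives the first inequality. Also $e$ kills $D_m^+$, so $y\ge0$ on $D_m^+$. A component of $J'$ contributes to $\lambda'$ an $L_m$--dominant weight $\sum_{i\le q}a_i\vep_i$. If $\vep_i$ lies in a small block, then $\la u\vep_i,y\ra=0$. If it lies in a large block, that block contains $\vep_{q+1}$, so $a_i\ge0$ by dominance. This gives the second inequality.

\medskip
\noindent\emph{Step 2. The element $x$.}
Each $\gamma\in J''$ lies at bounded distance from a non--initial root $\alpha\in I$. The usual formulas for fundamental weights then give an integer $c\ge1$, independent of $m$, such that
\begin{equation}\label{omega}
w''^{-1}\omega_{\gamma_m}\in\tau\,\omega_{\alpha_m}+\Sigma\quad\text{and}\quad w''^{-1}\cdot0\in\Sigma ,
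\end{equation}
where $\tau\in\{\frac12,1,2\}$ and $\Sigma=\{\sum c_i\vep_i\mid\sum|c_i|\le c\}$.

Let $\cA''\subset\cA$ be the set of large blocks of non--initial roots. By Lemma \ref{order} we can choose positive integers $t_A$, $A\in\cA''$, which increase strictly along $\preceq$. Choose integers $t\ge\max(1,t_A)$ and $K>2ct$. Fix a large level $n_1$, and let $x\in\fh_{n_1}$ be the sum of the following terms.
\begin{itemize}
\item For each $A\in\cA''$ choose a non--initial root with blocks $A,A'$. For each weight $\vep$ of $A^\flat_{n_1}$ take $K$ terms $\frac{t_A}K(\vep+\delta')^\vee$, with $\delta'$ a weight of $\la A'_{n_1}\ra$.
\item For each non--initial $\alpha\in I$, with blocks $A,A'$, take $K$ terms $\frac{2ct}K(\delta+\delta')^\vee$, with $\delta$ a weight of $\la A_{n_1}\ra$ and $\delta'$ a weight of $\la A'_{n_1}\ra$.
\end{itemize}
All the auxiliary weights $\delta,\delta'$ are chosen nonzero, pairwise distinct up to sign, and not among the weights of $Y_{n_1}$. This is possible for large $n_1$, because $\dim Y_n$ is bounded while the spaces $\la A_n\ra,\la A'_n\ra$ in question grow. Each sum $\vep+\delta'$ or $\delta+\delta'$ is a root of $\fu_{n_1}$ whose support contains the corresponding $\alpha_{n_1}$. For $m\ge n_1$ the element $x$ has four properties.

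\smallskip
(a) \emph{It is admissible.} The image in $\V_m$ of each root vector used has two $\fh_{n_1}$--weights, namely the two summands of the root. Neither of them is a weight of a small block.

(b) \emph{Its eigenvalues on $\V_m$ lie in $[-t,t]$.} On $\V_{n_1}$ it acts by $t_A$ on $A_{n_1}^\flat$ and by $-t_A$ on $(A_{n_1}^\flat)^*$, for $A\in\cA''$. On all other weight lines it has absolute value less than $1$.

(c) \emph{For $A\in\cA''$ it equals $t_A$ on $A_m^\flat$, and is smaller on the other weight lines of $A_m$.} Indeed, $A_{n_1}$ occurs once in $A_m$. Since $n_1$ is large, another block $C_{n_1}$ with $C\in\cA''$ occurs in $A_m$ only if $C\prec A$, and then $t_C<t_A$.

(d) \emph{For non--initial $\alpha\in I$ we have $\la\omega_{\alpha_m},x\ra\ge2ct$.} The highest weight line of $V(\omega_{\alpha_m})$ is stable under $P_m$, so $\omega_{\alpha_m}$ restricts to a dominant weight of $G_{n_1}$. By \eqref{split} its value on $\alpha_{n_1}^\vee$ is $1+\la\omega_{\alpha_m},\eta(\alpha_{n_1}^\vee)\ra\ge1$. So each of the $K$ terms of the second kind for $\alpha$ contributes at least $2ct/K$, and no term contributes negatively.

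\medskip
\noindent\emph{Step 3. The smallest eigenvalue of $x$.}
Let $u\in W(L_m)$. It fixes $\omega_{\alpha_m}$, so \eqref{omega}, (b) and (d) give $\la uw''^{-1}\omega_{\gamma_m},x\ra\ge0$ for $\gamma\in J''$. Together with \eqref{dec}, \eqref{pos} and (a), this gives $\la u\lambda_m,x\ra\ge-ct$. Thus the smallest eigenvalue of $x$ on $F_m$ is bounded below independently of $m$. It lies in $\frac1K\Z$, and it does not increase with $m$, because $F_m$ occurs in $F_{m+1}$. So it is constant from some level $n_2\ge n_1$ on.

Let $L'_m$ be the stabilizer in $L_m$ of the spaces $A_m^\flat$ and $(A_m^\flat)^*$, $A\in\cA''$. It is the standard Levi subgroup obtained by deleting from $\Pi(L_m)$ the nodes outside $J_m''$ that are adjacent to $J_m''$. Let $F_m'\subset F_m$ be the simple $L_m'$--module generated by the highest weight vector. By (c), $x$ is negative on every positive root of $L_m$ that is not a root of $L_m'$. The corresponding root vectors therefore kill the lowest eigenspace of $x$, so this eigenspace lies in $F_m'$.

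Now let $m\ge n\ge n_2$ and $0\ne\phi:F_n\to F_m$. The map $\phi$ preserves the lowest eigenspace of $x$. Proposition \ref{sigma} gives $L_n'\subset L_m'$, and $F_n'$ is simple over $L_n'$. Hence $\phi(F_n')\subset F_m'$.

\medskip
\noindent\emph{Step 4. Restriction to $R\times R$.}
Let $R$ be the simply connected group with Lie algebra $\fr_n$, and $P_R$ the preimage of $P_n$ in $R$. By \eqref{split}, the map $R\to G_m$ is the diagonal followed by $(\theta,\eta):R\times R\to G_m$. The space $F_m'$ is stable under $\fp_R$ and $\theta(\fp_R)$, hence under $P_R\times P_R$. Write
$$F_m'=\bigoplus_\kappa F_R(\kappa)\boxtimes X_\kappa .$$
Let $\psi$ be the restriction of $\phi$ to the $P_R$--module $F_R(\lambda_n)\subset F_n'$ generated by the highest weight vector, and let $\psi_\kappa$ be its components. We claim that $\kappa$ is $w$--dominant whenever $\psi_\kappa\ne0$.

We regard $\lambda_m$ as a weight of $R$ through $\theta$. Every simple root of $L_m'$ lies in $J_m''$ or is orthogonal to it. Therefore $\kappa$ agrees with $\lambda_m$ on the coroots of $J''$.

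Next let $\beta$ be a root of $U_R$ supported on $J'$. The element $y=\eta(\beta^\vee)$ is admissible, because $\eta(\fr_n)$ is zero on $\sigma(Z_n)\supset D_m$ and maps $\V_m$ into $\sigma(Z_n)^\perp$. The lattice $\Z J_m''$ vanishes on $y$ and is stable under $W(L_m')$, and $w''^{-1}\cdot\mu''\in\mu''+\Z J''_m$. So \eqref{dec} and \eqref{pos} give $\la u\lambda_m,y\ra\ge0$ for $u\in W(L_m')$. That is, $y\ge0$ on $F_m'$. If $\psi_\kappa\ne0$, then $\lambda_n-\kappa$ is a weight of $X_\kappa$. This gives the right--hand inequality in
$$\la\lambda_m+\rho,\beta^\vee\ra\le\la\kappa+\rho,\beta^\vee\ra\le\la\lambda_n+\rho,\beta^\vee\ra ,$$
and Lemma \ref{levi} gives the left--hand one. The outer terms are both negative if $\beta\in\Phi_w$, and both positive otherwise. So the same holds for the middle term. On the positive coroots of the Levi factor of $P_R$ the weight $\kappa+\rho$ is positive in any case. The claim follows.

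\medskip
\noindent\emph{Step 5. Conclusion.}
Decompose $V(w_m\cdot\lambda_m)=\bigoplus_\nu V_R(\nu)\boxtimes N_\nu$ over $R\times R$, and let $\kappa$ be $w$--dominant. By the K\"unneth formula and Theorem \ref{BK}, the class $c_{\lambda_m}$ restricts on $F_R(\kappa)\boxtimes X_\kappa$ to $c_\kappa\boxtimes f_\kappa$, for some $P_R$--map $f_\kappa:X_\kappa\to N_{w\cdot\kappa}$. Lemma \ref{levi}, applied to the first factor, says that $f_\kappa$ is injective.

Choose $\kappa$ with $\psi_\kappa\ne0$. By Step 4, the component of $\psi^*c_{\lambda_m}$ with values in $V_R(w\cdot\kappa)\otimes N_{w\cdot\kappa}$ is the pullback of $c_\kappa\otimes1$ along the nonzero map $(1\otimes f_\kappa)\psi_\kappa$. By Lemma \ref{tensor} it is nonzero. Hence $\phi^*c_{\lambda_m}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Using Lemma \ref{ss}, decompose each $E_n$ into simple summands. By a \emph{chain} we mean a sequence of summands $F_n\subset E_n$ such that the components $F_n\to F_{n+1}$ of the inclusions are nonzero.

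Suppose that $\Gamma_j(E)\ne0$. Then arbitrarily long chains with all steps nonzero on $\Gamma_j$ start at one fixed level. Each level has finitely many summands, so there is an infinite chain of this kind. By Proposition \ref{stable} its highest weights are $w_n$--dominant for some $w\in W_P$ of length $j$. Conversely, if the condition in the theorem holds, then any infinite chain has $w_n$--dominant highest weights for large $n$. It therefore suffices to deduce all the assertions from the existence of one chain $(F_n)$ with $w_n$--dominant highest weights.

Take $n_2$ from Proposition \ref{key}, and $n_3$ such that $F_{n_2}$ generates $E_n$ for $n\ge n_3$. Let $n'\ge n\ge n_3$, and let $F$ and $F'$ be simple constituents of $E_n$ and $E_{n'}$. We claim that
\begin{equation}\label{faithful}
\Gamma_j(\phi)\ne0\quad\text{for every nonzero $P_n$--map }\phi:F\to F'.
\end{equation}
Indeed, $F_{n_2}$ embeds into $F$, because it generates $E_n$. Likewise $F'$ generates $E_m$ for large $m$, so it embeds into $F_m$. The composite $F_{n_2}\to F\to F'\to F_m$ is injective. By Proposition \ref{key} it is nonzero on $\Gamma_j$, which proves \eqref{faithful}.

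In particular, for $n\geq n_3$ each constituent of $E_n$ has its cohomology in degree $j$. So $\Gamma_i(E)=0$ for $i\ne j$.

Suppose that infinitely many $E_n$ have a summand whose highest weight is not $w_n$--dominant. Any summand is joined by a chain to all summands of all sufficiently high levels. So there is a chain that passes infinitely often through such summands, and infinitely often through the $F_n$. By \eqref{faithful} and Proposition \ref{stable} it defines an element of $W_P$. This element agrees with $w$ infinitely often and differs from it infinitely often, which is impossible. Hence the condition in the theorem holds, and
$$\Gamma_j(E_n)=\bigoplus_\lambda V(w_n\cdot\lambda)^{\oplus a_n(\lambda)}\quad\text{for large }n.$$

For such $n$, every nonzero $G_n$--submodule of $\Gamma_j(E_n)$ has the form $\Gamma_j(X)$ with $0\ne X\subset E_n$. For large $n'$ the module $X$ generates $E_{n'}$, so it has a nonzero image in every simple quotient of $E_{n'}$. By \eqref{faithful}, $\Gamma_j(X)$ has a nonzero image in every simple quotient of $\Gamma_j(E_{n'})$, and thus generates $\Gamma_j(E_{n'})$. Consequently the transition maps are injective, and $\Gamma_j(E)$ is nonzero and simple. We conclude by \eqref{ML}.

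\smallskip
(ii) Let $\alpha$ be a simple root that is not finitary, and put $F_n=M_{\alpha_n}^*=F(-\alpha_n)$. Then $\Gamma_1(F_n)=\K$, and the cochain $c_{-\alpha_n}$ is the natural pairing $\fu_n\otimes M^*_{\alpha_n}\to\K$. So the transpose of a left inverse of $M_{\alpha_n}\to M_{\alpha_{n+1}}$ is a map $F_n\to F_{n+1}$ which is an isomorphism on $\Gamma_1$. Composing such maps, we see that $\Gamma_1$ is a nonzero linear functional on $\Hom_{P_n}(F_n,F_m)$ for all $m\ge n$.

The dimensions of these spaces are supermultiplicative, and $\alpha$ is not finitary. Hence there is an infinite sequence of levels such that the dimension exceeds $b^2$ for consecutive members $n<m$. For each such pair choose linearly independent maps $\phi_{rs}:F_n\to F_m$, $1\le r,s\le b$, with $\Gamma_1(\phi_{rs})=\delta_{rs}$. Let $E$ be the direct limit of the maps
$$F_n^{\oplus b}\to F_m^{\oplus b},\qquad (v_s)_s\mapsto\Bigl(\sum_s\phi_{rs}(v_s)\Bigr)_r.$$
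The evaluation map $\Hom_{P_n}(F_n,F_m)\otimes F_n\to F_m$ is injective. So the $b$ components of the image of a nonzero vector are linearly independent, and by the density theorem this image generates $F_m^{\oplus b}$. Hence $E$ is simple. On $\Gamma_1$ each transition map is the identity of $\K^b$, so $\Gamma_1(E)=\K^b$.
\end{proof}

The construction in (ii) is modelled on the finitely correlated states of \cite{FNW}. We next specialize to line bundles, where the module $V$ has a highest weight.

\begin{corollary}[cf.\ \cite{DP}]\label{borel}
Let $B$ be a Borel subgroup and $\lambda=\varprojlim\lambda_n$ a weight. Then $H^j(G/B,\cO_{-\lambda})\ne0$ if and only if there is $w\in W_B$ of length $j$ such that $\mu_n=w_n\cdot\lambda_n$ is dominant for large $n$. In that case the $\mu_n$ form an inverse system for large $n$, and $H^j(G/B,\cO_{-\lambda})$ is dual to the simple module with $B$--highest weight $\varprojlim\mu_n$.
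\end{corollary}

\begin{proof}
Only the last sentence needs proof. Let $J=I$ be the support of $w$, and fix a large $n$. For $m\ge n$ the weight $\nu_{n,m}=\mu_m\circ\eta=\lambda_m\circ\eta$ of $\fr_n$ is dominant. By \eqref{split} it is the difference of the restrictions of $\lambda_n$ and $\lambda_m$ to $\fr_n\cong\fr_m$. Hence $\nu_{n,m+1}=\nu_{n,m}+\nu_{m,m+1}$, and
$$\mu_m|_{\fh_n}-\mu_n=(1-w)\nu_{n,m}=\sum_{\gamma\in\Pi_n}b_\gamma(m)\gamma .$$
The integers $b_\gamma(m)$ are nonnegative, nondecreasing in $m$, and zero outside $J_n$. Since $\mu_m|_{\fh_n}$ is dominant, we have $b_\gamma(m)\le\la\mu_n,\delta^\vee\ra+2b_\delta(m)$ for adjacent nodes $\gamma,\delta$. The diagram is connected and $J_n\neq\Pi_n$, so the $b_\gamma(m)$ are bounded.

Thus for large $m$ the dominant weight $\nu_{m,m+1}$ is fixed by $w$. As $w$ has support $J$, this weight is zero. Then $\mu_{m+1}$ restricts to $\mu_m$, and $\eta(\fr_m)$ kills the highest weight vector $v$ of $V(\mu_{m+1})$. So $\fr_m$ and $\fr_{m+1}$ generate the same subspace from $v$, and the cochain $c_{\lambda_{m+1}}$ takes its values in that subspace. Therefore the image of $V(\mu_m)\to V(\mu_{m+1})$ is the $G_m$--submodule generated by $v$.
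\end{proof}

Theorem \ref{main} and Example \ref{ex}(ii),(iv) also show that the root reductive hypothesis of \cite{DPW} is sharp among diagonal ind--groups.

\begin{corollary}
A diagonal ind--group $G$ is root reductive if and only if, for every Levi--split parabolic subgroup $P$ and every simple $P$--module $E$, each nonzero group $H^j(G/P,\cO(E^*))$ is dual to a simple $G$--module.
\end{corollary}

\begin{example}
In Example \ref{ex}(iii) take integers $2\le b_1<b_2<\cdots$ and $E=\varinjlim S^{b_n}C_n$, where the maps multiply by powers of the new basis vector. This simple module has no highest weight vector for any Borel subgroup, since a nonzero vector does not remain a power of a linear form. Its highest weights are $\lambda_n=b_n\vep_2$, and $s_{\vep_1-\vep_2}\cdot\lambda_n=(b_n-1)\vep_1+\vep_2$. By Theorem \ref{main} the only nonzero cohomology group of $\cO(E^*)$ is $H^1$. It is dual to a simple module $\varinjlim V((b_n-1)\vep_1+\vep_2)$. \hfill$\square$
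\end{example}

\section{$\PP^\infty$ and the failure of vanishing}\label{sec5}

Let $G=SL(2^\infty)$, so that $V_n=\K^{2^n}$ and $V_m=V_n^{\oplus s}$ with $s=2^{m-n}$. Let $P_n$ be the stabilizer of the line $\ell$ spanned by the first basis vector. Then $G/P=\varinjlim\PP(V_n)=\PP^\infty$, as noted in \cite[\S5]{DP}. This parabolic subgroup is not Levi--split. Formula \eqref{ML} still applies.

\begin{theorem}\label{betti}
For any sequence $b_1,b_2,\dots$ of nonnegative integers there is a simple $P$--module $E$ such that $H^0(\PP^\infty,\cO(E^*))=0$ and, for every $j\ge1$, $H^j(\PP^\infty,\cO(E^*))$ is a trivial module of dimension $b_j$.
\end{theorem}

\begin{proof}
If all $b_j$ vanish, take the bundle $\cO(-1)$. Otherwise let $j_1,j_2,\dots$ be a finite or infinite list in which each $j$ appears $b_j$ times.

The $P_n$--module $\cL_n=V_n\otimes\ell^*$ has an invariant vector $1\in\ell\otimes\ell^*$. It is the space of affine functions on an affine space $\A_n$ of dimension $d_n=2^n-1$, on which $U_n$ acts by translations. For $1\le j\le a\le d_n$ let $\Omega_n(j,a)$ be the $P_n$--module of closed polynomial $j$--forms on $\A_n$ of degree at most $a$. Here the differential of a coordinate counts as having degree one.

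The part of degree $i$, for $j\le i\le a$, is the simple $L_n$--module with highest weight $(-i;\,i-j+1,1^{j-1},0,\dots,0)$. For $i>j$ the action of $\fu_n$ maps it onto the part of degree $i-1$. So the forms of degree less than $a$ make up the radical of $\Omega_n(j,a)$. Adding $\rho=(0,-1,\dots,-d_n)$ to the highest weight gives
$$(-i;\ i-j,\ -1,\dots,1-j,\ -j-1,\dots,-d_n).$$
This is singular for $i>j$. For $i=j$ it is a permutation of $\rho$ with $j$ inversions. Hence $\Gamma_j(\Omega_n(j,a))=\K$, coming from the constant forms, and all other $\Gamma_i(\Omega_n(j,a))$ vanish.

As a $P_n$--variety, $\A_m=\A_n\times(\cL_n^*)^{s-1}$. Pullback of forms gives maps $\Omega_n(j,a)\to\Omega_m(j,a')$ for $a'\ge a$. They are isomorphisms on $\Gamma_j$, because on constant forms they induce the dual of the restriction map $H^j(\PP^{d_m},\Omega^j)\to H^j(\PP^{d_n},\Omega^j)$.

We construct $E$ by induction, starting from some $\Omega_n(j_1,j_1)$. Suppose that $E'=\bigoplus_{i\le r}\Omega_n(j_i,a_i)$ has been constructed. The $j$--forms of degree at most $a$ make up the module $S^{a-j}\cL_n\otimes\Lambda^j(\cL_n/\K1)$, and $\Lambda^j(\cL_n/\K1)\cong1\wedge\Lambda^j\cL_n$. So $E'$ embeds into $(\cL_n^{\otimes c})^{\oplus r}$ for some $c$. Choose distinct integers $a_i'>\max(a_1,\dots,a_r,c+j_i)$ for $i\le r+1$; if the list has ended, omit $i=r+1$. Then take $m$ large, and put $E''=\bigoplus_i\Omega_m(j_i,a_i')$.

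Using $cr$ of the factors $\cL_n^*$ of $\A_m$, we obtain an injective $P_n$--map $v\mapsto f_v$ from $E'$ to the homogeneous polynomials of degree $c$ on those factors. Each further factor carries a nonzero $P_n$--invariant linear function; call these functions $t_1,t_2,\dots$. Define $E'\to E''$ by sending $v=(v_i)$ to the vector with components
\begin{equation}\label{perturb}
v_i+d\bigl(f_v\,t_1^{\,a_i'-c-j_i+1}\bigr)\wedge dt_2\wedge\dots\wedge dt_{j_i},
\end{equation}
where $v_i$ is pulled back to $\A_m$ and $v_{r+1}=0$.

If $v\ne0$, the form \eqref{perturb} has degree exactly $a_i'$ for every $i$. The simple quotients of the summands of $E''$ are pairwise nonisomorphic, so the image of $v$ generates $E''$. Hence the direct limit $E$ is simple.

The second term of \eqref{perturb} factors through the $P_m$--map $\cL_m^{\otimes a}\to\Omega_m(j,a)$, with $a=a_i'$ and $j=j_i$, given by
$$g_1\otimes\dots\otimes g_a\mapsto d(g_1\cdots g_{a-j+1})\wedge dg_{a-j+2}\wedge\dots\wedge dg_a .$$
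The bundle attached to $\cL_m^{\otimes a}$ is a sum of copies of $\cO(-a)$, which is acyclic because $1\le a\le d_m$. So the second term induces zero on cohomology. Therefore $\Gamma_j(E')\to\Gamma_j(E'')$ is the map induced by pullback alone, and $\Gamma_j(E)$ has one trivial summand for each $i$ with $j_i=j$. The theorem follows from \eqref{ML}.
\end{proof}

\end{document}
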